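\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{assumption}[lemma]{Assumption}
\newtheorem{Theorem}{Theorem}

\newcommand\pa{\partial}
\newcommand\eps{\varepsilon}
\newcommand\bbC{\mathbb C}
\newcommand\bbN{\mathbb N}
\newcommand\bbR{\mathbb R}
\newcommand\bbT{\mathbb T}
\newcommand\bbZ{\mathbb Z}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\CI{\mathcal C^{\infty}}
\newcommand\cA{\mathcal A}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cI{\mathcal I}
\newcommand\cJ{\mathcal J}
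\newcommand\cK{\mathcal K}
\newcommand\cN{\mathcal N}
\newcommand\cO{\mathcal O}
\newcommand\cS{\mathcal S}
\newcommand\sM{\mathsf M}
\newcommand\sL{\mathsf L}
\newcommand\Diff{\operatorname{Diff}}
\newcommand\End{\operatorname{End}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\Id{\operatorname{Id}}
\newcommand\Op{\operatorname{Op}}
\newcommand\cl{\operatorname{cl}}
\newcommand\ff{\operatorname{ff}}
\newcommand\fb{\operatorname{bf}}
\newcommand\fbf{\phi\!\operatorname{bf}}
\newcommand\lf{\operatorname{lf}}
\newcommand\rf{\operatorname{rf}}
\newcommand\tf{\operatorname{tf}}
\newcommand\zf{\operatorname{zf}}
\newcommand\ecup{\,\overline{\cup}\,}

\begin{document}
\title[Low energy limit with jumping vertical kernel]
{Low energy limit for fibered boundary Dirac operators with resonances and jumping vertical kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
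We describe the Schwartz kernel of the resolvent of a fibered boundary Dirac operator as the spectral parameter tends to zero along a non-real ray. No condition is put on the indicial roots, and the vertical family may lose its invertibility cleanly along submanifolds of the base. The resolvent is a sum of polyhomogeneous conormal distributions and of one finite rank term involving the inverse of a logarithm. This term is present exactly when some null solution just fails to be square integrable. We deduce necessary and sufficient conditions for the conclusion of the low energy theorem of Kottke and Rochon. Finally, an example with real analytic data at infinity shows that no description of this kind holds for all vertical families.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Fibered boundary metrics are complete metrics that look at infinity like a bundle of closed manifolds over a Riemannian cone. They include the asymptotically conical metrics, for which the fibers are points. Such a metric lives on the interior of a compact manifold $M$ whose boundary carries a fiber bundle $\phi:\pa M\to Y$. If $x=1/r$ is a boundary defining function, the model is
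\begin{equation}\label{int.1}
g_0=dr^2+r^2\phi^*g_Y+g_v,
\end{equation}
where $\phi^*g_Y+g_v$ makes $\phi$ a Riemannian submersion.

On these spaces, zero usually lies in the continuous spectrum of the geometric operators, and the behavior of the resolvent there governs long time asymptotics. Expansions of the resolvent between weighted spaces go back to Jensen and Kato \cite{JK}, and were obtained on conical manifolds by Wang \cite{Wang}. Guillarmou and Hassell \cite{GH1,GH2} described the whole Schwartz kernel for Schr\"odinger operators on asymptotically conical manifolds, and Guillarmou and Sher \cite{GS} did so for the Hodge Laplacian. The latter result was extended to fibered boundary metrics by Grieser, Talebi and Vertman \cite{GTV} and, through Dirac operators, by Kottke and Rochon \cite{KR}.

Let us recall the main theorem of \cite{KR}. Let $\eth$ be the Dirac operator of a Clifford module $E\to M$, with a unitary Clifford connection smooth up to $\pa M$, for a metric which agrees with \eqref{int.1} up to order $x^2$. It induces a family $D_v(y)$, $y\in Y$, of Dirac operators on the fibers of $\phi$. Let $\gamma\in\CI(M;\End E)$ be a self-adjoint involution anticommuting with $\eth$. Suppose that
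\begin{enumerate}
\item[(a)] the spaces $\ker D_v(y)$ form a vector bundle over $Y$;
\item[(b)] the indicial family induced on this bundle has no root in $[-1,0]$.
\end{enumerate}
Then $(\eth+k\gamma)^{-1}$ belongs to a calculus $\Psi^*_{k,\phi}(M;E)$, that is, its kernel is a polyhomogeneous conormal distribution on a certain blow-up $M^2_{k,\phi}$ of $M^2\times[0,\infty)_k$.

Both hypotheses exclude simple examples. Condition (b) fails on the Euclidean plane. Condition (a) fails if the fibers are circles, $E$ is a spinor bundle twisted by a line bundle, and the holonomy around the fibers is a homotopically non-trivial map $Y\to U(1)$. In this paper we drop (b), we describe the resolvent in situations where (a) fails, and we determine exactly when the conclusion of \cite{KR} holds.

Let $Z=\{y\in Y\;|\;\ker D_v(y)\ne0\}$. We call $D_v$ \emph{clean} if $Z$ is a disjoint union of submanifolds, if near each of them the small eigenvalues of $D_v$ are comparable to an integer power $p$ of the distance to it, and if a model operator in the normal directions has a kernel of constant rank; see Definition~\ref{cl.def}. The last requirement is automatic along hypersurfaces and at isolated points, hence whenever $\dim Y\le2$. Condition (a) is the case of codimension zero.

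In Definition~\ref{op.def} we introduce a space $\Psi^{-1}_{k,\phi,Z}(M;E)$ of pseudodifferential operators. Their kernels are finite sums of polyhomogeneous conormal distributions on explicit manifolds with corners. Under (a) this space is contained in $\Psi^*_{k,\phi}(M;E)$. In general it records two new features: low energy solutions concentrate at distance $r^{p/(p+1)}$ from the cone over $Z$, and the length scale $r\sim k^{-(p+1)/p}$ appears besides $r\sim k^{-1}$.

A \emph{borderline resonance} is a solution of $\eth\psi=0$ which lies in $x^{-\delta}L^2$ for all $\delta>0$, but not in $L^2$. We count them by
$$
\ell=\dim\Big(\bigcap_{\delta>0}\ker_{x^{-\delta}L^2}\eth\Big)\Big/\ker_{L^2}\eth .
$$

\begin{Theorem}\label{main}
Suppose that $D_v$ is clean and let $\omega\in\bbC\setminus\bbR$. Then $\ell$ is finite and, for small $k>0$,
\begin{equation}\label{int.2}
(\eth-k\omega)^{-1}=G_0(k)+\frac1k\sum_{i,j=1}^{\ell}\big(\sL(k)^{-1}\big)_{ij}\;\psi_i^+(k)\otimes\psi_j^-(k)^*,
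\qquad G_0\in\Psi^{-1}_{k,\phi,Z}(M;E).
\end{equation}
Here the $\psi_i^\pm(k)$ are polyhomogeneous families of sections converging locally to borderline resonances, and $\sL(k)$ is a polyhomogeneous matrix such that $\sL(k)/\log k$ has an invertible limit. The resolvent itself belongs to $\Psi^{-1}_{k,\phi,Z}(M;E)$ if and only if $\ell=0$.
\end{Theorem}

The operator $\gamma$ is not needed for this. When it is given, Theorem~\ref{main} describes the inverse studied in \cite{KR}, because
\begin{equation}\label{int.3}
(\eth+k\gamma)^{-1}=\tfrac12(1-i\gamma)(\eth-ik)^{-1}+\tfrac12(1+i\gamma)(\eth+ik)^{-1}.
\end{equation}
In the next result nothing is assumed about $D_v$.

\begin{Theorem}\label{iff}
For any $\omega\in\bbC\setminus\bbR$, the following are equivalent:
\begin{enumerate}
\item[(i)] $(\eth-k\omega)^{-1}\in\Psi^*_{k,\phi}(M;E)$;
\item[(ii)] $(\eth^2+k^2)^{-1}\in\Psi^*_{k,\phi}(M;E)$;
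\item[(iii)] $\dim\ker D_v$ is locally constant and $\eth$ has no borderline resonance.
\end{enumerate}
If $\gamma$ is given, they are also equivalent to $(\eth+k\gamma)^{-1}\in\Psi^*_{k,\phi}(M;E)$.
\end{Theorem}

A borderline resonance can only exist if $0$ is an indicial root. Thus roots in $(-1,0)$, and the resonances they produce, are never an obstruction, and the roots $0$ and $-1$ are one only if a global solution realizes the root $0$.

One would like to have Theorem~\ref{main} for every vertical family, perhaps on some other blow-up. Any such statement would express $\langle(\eth^2+k^2)^{-1}\varphi,\varphi\rangle$, for compactly supported $\varphi$, as a quotient of polyhomogeneous functions of $k$. This is false.

\begin{Theorem}\label{counter}
On the flat manifold $\bbR^3\times\bbT^3$ there is a twisted Dirac operator, with real analytic vertical family and with $Z$ the union of two great circles, and a smooth compactly supported section $\varphi$, such that
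$$
\langle(\eth^2+k^2)^{-1}\varphi,\varphi\rangle\asymp\log\log(1/k)\qquad\text{as }k\searrow0.
$$
On $\bbR^2\times\bbT^2$ there is a similar example, with smooth vertical family and $Z$ finite, where the growth is $|\log k|^{3/2}$. In neither case is this function a quotient of polyhomogeneous functions.
\end{Theorem}

So neither crossings of $Z$ nor vanishing to infinite order can be allowed in Theorem~\ref{main}. We do not claim that cleanness is necessary for an expansion to exist. In particular we do not treat a kernel which is non-trivial on a dense set and jumps further on a submanifold, nor real values of $\omega$.

The proofs in \cite{GH1,GS,GTV,KR} invert the model operators at all boundary faces of a double space, and the gap condition (b) is used to make these inverses exist and match. We proceed differently. We first construct a parametrix near the diagonal, which requires no information on indicial roots. Its symbols are modelled on those of Boutet de Monvel \cite{BdM} and Sj\"ostrand \cite{Sj} for operators with multiple characteristics. A gluing argument in the spirit of \cite{MM95,GH1} then makes the error term of finite rank. It remains to apply the resolvent to finitely many families of sections. This is done by matched asymptotic expansions and a reduction to a matrix, as is customary in threshold analysis \cite{JN,Wang}. The matrix is inverted using the sign of its imaginary part. The concentration near $Z$ and the operator induced on $Z$ are familiar from Witten's deformation \cite{Witten}, see \cite{BL,PR,Mar}; in codimension zero this operator goes back to Vaillant \cite{Vaillant}. Inverse logarithms at threshold are well known in the plane \cite{JN,EGG}.

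Clean families are introduced in \S~\ref{cl.0} and our spaces of operators in \S~\ref{op.0}. The local parametrix is built in \S~\ref{lp.0}, and two model problems are solved in \S~\ref{mp.0}. Theorems~\ref{main}, \ref{iff} and \ref{counter} are proved in \S\S~\ref{le.0}, \ref{ns.0} and \ref{ex.0} respectively.

\numberwithin{equation}{section}

\section{Dirac operators with clean vertical family}\label{cl.0}

Let $h=\dim Y\ge0$, and let $y$ and $z$ denote coordinates on the base and on the fibers. The algebra $\Diff^*_b$ is generated over $\CI(M)$ by $x\pa_x,\pa_y,\pa_z$, and $\Diff^*_\phi$ by $x^2\pa_x,x\pa_y,\pa_z$. The corresponding small calculi are $\Psi^*_b$ and $\Psi^*_\phi$, see \cite{APS,MM98}. A smooth section is \emph{Schwartz} if it vanishes to infinite order at $\pa M$. All operators act on half-densities with values in $E$, and in a collar we identify $L^2(M)$ with $L^2(dr;L^2(\pa M))$. The letter $\chi$ denotes a cut-off function equal to $1$ near $0$, with small support in $[0,1)$. We will only use the following properties of $\eth$.

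\begin{assumption}\label{cl.1}
The operator $\eth\in\Diff^1_\phi(M;E)$ is elliptic and formally self-adjoint, and in a collar
\begin{equation}\label{cl.2}
\eth=c\,\pa_r+D_v+xD_1+x^2W,\qquad W\in\Diff^1_b(M;E).
\end{equation}
Here $D_v$ and $D_1$ are symmetric first order operators on $\pa M$, with $D_v$ vertical. The bundle maps $c$ and $\cl(df)=[D_1,\phi^*f]$, $f\in\CI(Y)$, define a skew-adjoint Clifford action of $\bbR\oplus T^*Y$ which anticommutes with $D_v$. Finally $cD_1+D_1c=0$.
\end{assumption}

\begin{lemma}
The Dirac operators of the introduction satisfy Assumption~\ref{cl.1}.
\end{lemma}
\begin{proof}
Identify the given metric with $g_0$ by the positive symmetric isometry of ${}^\phi TM$, which is $\Id+O(x^2)$. By Koszul's formula, the two Levi-Civita connections then differ by $x^2$ times a smooth section of ${}^\phi T^*M\otimes\mathfrak{so}({}^\phi TM)$, in particular by a smooth $1$-form. Subtracting its spin lift from the Clifford connection gives a smooth Clifford connection for $g_0$. This and the change of volume form alter $\eth$ by an element of $x^2\Diff^1_\phi$, so we may assume that the metric is $g_0$.

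Take an orthonormal frame made of $\pa_r$, of horizontal lifts $e_i$ of a frame of $Y$ multiplied by $x$, and of vertical fields $e_a$ independent of $r$. It is parallel along $\pa_r$. Trivialize $E$ by parallel transport along $\pa_x$. Then the corresponding Clifford multiplications $c,c_i,c_a$ do not depend on $x$, and on half-densities
$$
\eth=c\,\pa_r+D(x),\qquad D(x)=\sum c_i\nabla_{e_i}+\sum c_a\nabla_{e_a}-\tfrac h2xc .
$$
The operator $D(x)$ is symmetric. It anticommutes with $c$ since $\nabla_{e_i}\pa_r=xe_i$ and $\nabla_{e_a}\pa_r=0$. Its Taylor expansion gives \eqref{cl.2}, and $D_v=D(0)$ anticommutes with $c_i$ since $\nabla_{e_a}e_i=O(x)$.
\end{proof}

By completeness $\eth$ is essentially self-adjoint. With $c_r=[\eth,r]=c+O(x)$, Green's formula reads
\begin{equation}\label{green}
\langle\eth u,u'\rangle_{L^2(r<\Lambda)}-\langle u,\eth u'\rangle_{L^2(r<\Lambda)}=\langle c_ru(\Lambda),u'(\Lambda)\rangle_{L^2(\pa M)} .
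\end{equation}

Suppose now that $Z$ is a finite disjoint union of closed connected submanifolds. We work near one of them at a time and call its codimension $m$. Using the normal exponential map, write $y=(w,t)$ with $w\in Z$ and $t\in N_wZ$. Consider the condition
\begin{enumerate}
\item[(C)] $\dim\ker D_v(w)$ is constant on the component. If $m>0$, there is an integer $p\ge1$ such that the eigenvalues of $D_v(w,t)$ which tend to zero with $t$ have absolute value comparable to $|t|^p$, uniformly in $w$.
\end{enumerate}
When $m=0$ we set $p=0$ and there is no variable $t$.

Let $\cN\to\phi^{-1}(Z)$ be the pull-back of $NZ$. Parallel transport along normal geodesics identifies a neighborhood of $\phi^{-1}(Z)$ in $\pa M$ with a neighborhood of the zero section of $\cN$. We identify $E$ there unitarily with a pull-back from $\phi^{-1}(Z)$, treating the two eigenbundles of $c$ separately, so that $c$ does not depend on $t$.

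Assume (C). Let $P=P(w,t)$ be the spectral projection of $D_v(w,t)$ for a small interval centered at $0$, and let $P_0=P(w,0)$. For small $t$ this is a smooth family of finite rank smoothing operators. It is a function of $D_v^2$, so it commutes with the Clifford action. If $m>0$, Taylor's formula gives
\begin{equation}\label{cl.3}
D_vP=V(w,t)+O(|t|^{p+1}),
\end{equation}
where $V=P_0VP_0$ is a homogeneous polynomial of degree $p$ in $t$. It is self-adjoint, it anticommutes with the Clifford action $\cl_w$ at $w$, and $|V(w,t)e|\gtrsim|t|^p|e|$ on $\ker D_v(w)$. The \emph{transversal operator} is
$$
N(w)=\sum_{j=1}^m\cl_w(dt_j)\,\pa_{T_j}+V(w,T)\qquad\text{on }L^2(N_wZ;\ker D_v(w)).
$$
If $m=0$, we let $N(w)$ be the zero operator on $\ker D_v(w)$. In all cases $N$ anticommutes with $c$ and with Clifford multiplication by $T^*Z$.

We have $N^2=-\Delta_T+V^2+V_1$, with $V_1$ a matrix polynomial of degree $p-1$. Let $B^s=H^s\cap\langle T\rangle^{-ps}L^2$. The formula for $N^2$, and commutation with $T$ and $\pa_T$, give the usual estimates $\|v\|_{B^{s+1}}\lesssim\|Nv\|_{B^s}+\|v\|$ for $s\in\bbN_0$. Hence $N$ is self-adjoint with compact resolvent, $B^s$ is the domain of $N^s$, and the eigensections are Schwartz. Moreover $N(w):B^{s+1}\to B^s$ depends smoothly on $w$.

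\begin{definition}\label{cl.def}
The family $D_v$ is \textbf{clean} if $Z$ is a finite disjoint union of closed connected submanifolds, on each of which \emph{(C)} holds and $\dim\ker N(w)$ is constant. The integers $m$ and $p$ may depend on the component.
\end{definition}

\begin{example}
The condition on $\ker N$ is trivial if $m=0$ or $m=h$. It also follows from \emph{(C)} if $m=1$. Indeed, then $N=\cl(dt)(\pa_T+T^pB)$ with $B$ self-adjoint, invertible and anticommuting with $\cl(dt)$. So $\dim\ker N$ is $\frac12\dim\ker D_v$ for odd $p$ and $0$ for even $p$.

For instance, let the fibers be oriented circles of length $l(y)$, and let $E$ be a spinor bundle twisted by a line bundle, with holonomy $e^{2\pi i\beta(y)}$ around them. The eigenvalues of $D_v$ are $\pm2\pi(j+\beta)/l$, $j\in\bbZ$. Thus $D_v$ is clean as soon as $1$ is a regular value of the holonomy, which is true for a generic connection.
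\end{example}

From now on, until the end of \S~\ref{le.0}, $D_v$ is clean. Let $\cS$ be the space of sections of $E$ over $\cN$ which are Schwartz in the linear variable $T$, all components of $Z$ being taken together. Let $\Pi=\Pi P_0$ be the fiberwise orthogonal projection of $\cS$ onto $\CI(Z;\ker N)$. It is smooth in $w$, being given by a contour integral. Put
$$
\eps=x^{1/(p+1)},\qquad T=t/\eps,
$$
and let $\theta$ be the inverse of the least common multiple of the integers $p+1$. To a function $v(x)$ with values in $\cS$ we associate the section
$$
\iota v=\chi(x)\chi(|t|)\,\eps^{-m/2}\,v(x;w,t/\eps,z),
$$
and we call $v$ its \emph{profile}. Multiplication by $\chi(\eps|T|)$ is the identity on $\cS$ modulo $O(\eps^\infty)$, so we insert such cut-offs without mention. In the next lemma and in \S\S~\ref{mp.0}, \ref{le.0}, operators act on profiles, and $\cO$ stands for any expression $\cO_0(\eps)+\cO_1(\eps)r\pa_r$, with $\cO_j$ families of continuous operators on $\cS$ that are smooth down to $\eps=0$.

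\begin{lemma}\label{cl.4}
There are a self-adjoint elliptic operator $A\in\Diff^1(Z;\ker N)$ anticommuting with $c$, and smooth families $\cG(\eps):\cS\to\cS$ and $\cI(\eps):\CI(Z;\ker N)\to\cS$, with $\cG(0)=0$ and $\cI(0)$ the inclusion, such that
$$
r\eth\,\cG=\Id-\Pi+\eps\cO,\qquad r\eth\,\cI=c(r\pa_r+A)+\eps\cO .
$$
\end{lemma}
\begin{proof}
On profiles, $r\pa_r$ becomes $r\pa_r+\frac1{p+1}(T\pa_T+\frac m2)$. Also $D_1=\eps^{-1}\sum\cl_w(dt_j)\pa_{T_j}+\cO$ and $xW=\eps\cO$. With \eqref{cl.3} and $P=P_0+\eps\cO$, this gives
$$
r\eth\,PP_0=\eps^{-1}NP_0+\cO,\qquad r\eth\;xD_v^{-1}(\Id-P)=\Id-P_0+\eps\cO .
$$
So we can take $\cG=\eps PN^{-1}(P_0-\Pi)+xD_v^{-1}(\Id-P)$. For $v=\Pi v$ we have $r\eth Pv=(c\,r\pa_r+B)v+\eps\cO v$ for an operator $B$ independent of $\eps$. The second identity then holds with $\cI=P-\cG B$ and $cA=\Pi B$.

Since $[N^2,|T|^2]=-4(T\pa_T+\frac m2)$, we have $\Pi(T\pa_T+\frac m2)\Pi=0$. Therefore, for $v,v'\in\CI(Z;\ker N)$,
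$$
\langle\Pi Bv,v'\rangle=\lim_{\eps\to0}\langle(rD_v+D_1)Pv,Pv'\rangle .
$$
This shows that $\Pi B$ is symmetric and anticommutes with $c$, so the same is true of $A$. It also shows that $[\Pi B,f]=\cl_w(df)$ for $f\in\CI(Z)$. Hence $A$ is an elliptic first order differential operator.
\end{proof}

The spectrum of $A$ is real, discrete and symmetric. When $Z=Y$, the indicial roots of \cite{KR} are the numbers $a-\frac12$ with $a\in\Spec A$, so (b) says that $\Spec A$ avoids $[-\frac12,\frac12]$.

\section{The spaces of low energy operators}\label{op.0}

We use polyhomogeneous functions as in \cite{Mel92}. Throughout, $0\le k\le k_0$ with $k_0$ small, and $\kappa=kr$.

Let $\widetilde M$ be obtained from $M$ by blowing up $\{\eps=t=0\}$, with $\eps$ taken as a smooth coordinate. Nothing is blown up when $m=0$. Denote by $H_Z$ the part of the boundary lying over $Z$ and by $H_Y$ the rest. All our sections and smoothing kernels will vanish to infinite order at $H_Y$. We double $\widetilde M$ across $H_Y$ and extend them by zero. They become objects on a compact manifold with boundary $\widehat M$, supported in $\widetilde M$, to which the $b$-calculus applies. As boundary defining function of $\widehat M$ we use $\hat x=x\langle T\rangle^{p+1}$, or its root $\hat x^\theta$ when smoothness rather than polyhomogeneity is required. Dilations in $x$ act on spaces of polyhomogeneous functions with polynomial bounds. So for functions that are Schwartz in $T$, it makes no difference whether expansions are written with $x$ or with $\hat x$. We need the following spaces.

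\begin{itemize}
\item $\cA$ is the space of polyhomogeneous sections on $\widehat M$ supported in $\widetilde M$. Modulo Schwartz sections, these are the $\iota v$ with $v\sim\sum x^\mu(\log x)^lv_{\mu l}$ and $v_{\mu l}\in\cS$. The numbers $\mu$ are the \emph{exponents}.
\item $\cF$ is the space of polyhomogeneous families on $[\widehat M\times[0,k_0];\pa\widehat M\times\{0\}]$, supported in $\widetilde M$ and rapidly decreasing as $\kappa\to\infty$. At the lift $\zf$ of $k=0$ they have an expansion $\sum k^\mu(\log k)^lu_{\mu l}$ with $u_{\mu l}\in\cA$. At the front face $\tf$ their profile has an expansion $\sum k^\mu(\log k)^lv_{\mu l}(\kappa)$.
\item Let $\widehat M^2_{k,b}$ be obtained from $\widehat M^2\times[0,k_0]$ by blowing up the corner $\hat x=\hat x'=k=0$ and then the three corners of codimension two. Its faces over $k=0$ are $\zf,\fb_0,\lf_0,\rf_0$. Then $\cK$ is the space of polyhomogeneous kernels on $\widehat M^2_{k,b}$, supported in $\widetilde M^2$ and vanishing to infinite order at the three faces over $\pa(\widehat M^2)$ which meet $k>0$. Their orders are measured with $b$-half-densities.
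\item $\cK_0\subset\cK$ consists of the sums of a smooth family of Schwartz kernels and of an operator given on profiles by a kernel $\mathsf r(\eps,\kappa,s)\,dr'/r'$, where $s=r'/r$. Here $\mathsf r$ is smooth with values in Schwartz kernels on $\cN\times\cN$, Schwartz in $\kappa\in[0,\infty)$ and compactly supported in $s\in(0,\infty)$.
\end{itemize}
An element of $\cF$ or $\cK$ is \emph{negligible} if all its expansions are trivial. If $f,g\in\cF$, then $f\otimes g^*\in\cK$.

We use two known results. First, by \cite[Proposition~2.10]{GH1}, $\cK$ is closed under composition. If the factors have index families $\cE$ and $\cE'$, the product has index sets
\begin{equation}\label{op.1}
\begin{aligned}
\zf&:\ (\cE_{\zf}+\cE'_{\zf})\ecup(\cE_{\rf_0}+\cE'_{\lf_0}),&
\fb_0&:\ (\cE_{\fb_0}+\cE'_{\fb_0})\ecup(\cE_{\lf_0}+\cE'_{\rf_0}),\\
\lf_0&:\ (\cE_{\lf_0}+\cE'_{\zf})\ecup(\cE_{\fb_0}+\cE'_{\lf_0}),&
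\rf_0&:\ (\cE_{\zf}+\cE'_{\rf_0})\ecup(\cE_{\rf_0}+\cE'_{\fb_0}).
\end{aligned}
\end{equation}
Composing with operators of rank one shows that $\cK\cF\subset\cF$. The second result is the Fredholm theory of the $b$-calculus, see \cite[Chapter~5]{APS}, \cite[\S~4]{Mazzeo} and \cite[\S~2]{Hintz}.

\begin{proposition}[Melrose]\label{op.2}
Let $R\in\Psi_b^{-\infty}$ on a compact manifold with boundary defining function $\rho$. For $\delta$ outside a discrete subset of $\bbR$, the indicial operator of $\Id-R$ is invertible on $\rho^\delta L^2$. For such $\delta$, the operator $\Id-R$ is Fredholm on $\rho^\delta L^2$. Its nullspace, and that of its adjoint on $\rho^{-\delta}L^2$, consist of polyhomogeneous sections. Its generalized inverse $\Id+S$ preserves the polyhomogeneous elements of $\rho^\delta L^2$, and $S$ has a polyhomogeneous kernel on the $b$-double space. The kernel of $\rho^{-\delta}S\rho^\delta$ has positive order at the side faces. At the front face, up to positive order, $\Id+S$ is the inverse of the indicial operator.
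\end{proposition}

\begin{lemma}\label{op.3}
For every $R\in\cK_0$ there are $S\in\cK$ and finitely many $f_j,g_j\in\cF$ such that, modulo a negligible kernel,
$$
(\Id-R)(\Id+S)=\Id-\sum f_j\otimes g_j^* .
$$
\end{lemma}
\begin{proof}
Let $\hat\kappa=k/\hat x$. The restrictions $R_1$ and $R_2$ of $R$ to $\zf$ and $\fb_0$ are elements of $\Psi_b^{-\infty}$ on $\widehat M$ and on $[0,\infty]_{\hat\kappa}\times\pa\widehat M$. They have the same indicial operator at $\hat x=0$ and at $\hat\kappa=0$, and $R_2$ vanishes to infinite order at $\hat\kappa=\infty$. After conjugating by a power of $\hat x$, we may assume that the common indicial operator of $\Id-R_i$ has an inverse $\Id+S_{12}$ on $L^2$.

Let $\Id+S_i$ be the generalized inverse of $\Id-R_i$ on $L^2$, and let $\pi_i,\pi_i'$ be the projections on its cokernel and kernel. Then
$$
S_i=R_i+R_iS_i-\pi_i=R_i+S_iR_i-\pi_i',\qquad \pi_i=R_i^*\pi_iR_i,\qquad \pi_i'=R_i\pi_i'R_i^* .
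$$
Hence $S_i$ and $\pi_i$ inherit from $R_i$ the support condition and, for $i=2$, the rapid decay at infinity in both variables. Put
\begin{gather*}
S'=\chi(\hat\kappa)S_1\chi(\hat\kappa)+\chi(\hat x)S_2\chi(\hat x)-\chi(\hat x)\chi(\hat\kappa)S_{12}\chi(\hat x)\chi(\hat\kappa),\\
F=\chi(\hat\kappa)\pi_1\chi(\hat\kappa)+\chi(\hat x)\pi_2\chi(\hat x).
\end{gather*}
These elements of $\cK$ have positive order at $\lf_0$ and $\rf_0$. Their restrictions to $\zf$ and $\fb_0$ are the $S_i$ and the $\pi_i$. Also $F$ is a finite sum of terms $f\otimes g^*$ with $f,g\in\cF$. Since $R$ is supported where $r\asymp r'$, the restrictions of $RS'$ are the $R_iS_i$. Thus $(\Id-R)(\Id+S')=\Id-F-R'$ with $R'$ of positive order at all four faces. By \eqref{op.1} the orders of $(R')^j$ tend to infinity, so there is an asymptotic sum $S''\sim\sum_{j\ge1}(R')^j$ in $\cK$. Take $\Id+S=(\Id+S')(\Id+S'')$. The remaining error $F(\Id+S'')$ has the required form.
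\end{proof}

We turn to the part of the resolvent near the diagonal. Near $Z$ we use charts $y=(w,t)$ with $t$ orthonormal linear coordinates, and trivializations of $\phi$ and $E$ pulled back from $Z$. Let $X=(r,ry)\in\bbR^{h+1}$ and $U=X-X'$. Write the dual variable as $\xi=(\eta,\tau)$, with $\tau$ dual to $rt$. For a symbol $q(x,y,\xi,k,z,z')$, let $\Op(q)$ be the operator with kernel
\begin{equation}\label{op.4}
\Theta(s,y')\,\frac1{(2\pi)^{h+1}}\int e^{iU\cdot\xi}q\,d\xi\;dX'dz' .
\end{equation}
Here $\Theta$ is the product of a function of $s=r'/r$, supported in $(\frac12,2)$ and equal to $1$ near $1$, and of a cut-off function in the chart. Symbols will live on two spaces.
\begin{itemize}
\item For $m>0$, $\Sigma_1$ is the blow-up of $\{\eps=t=\xi=k=0\}$, where $\eps,t$ have weight $1$ and $\xi,k$ have weight $p$. Its front face is defined by $\rho_1=(\eps^{2p}+|t|^{2p}+|\xi|^2+k^2)^{1/2p}$.
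\item In the variables $\eps$, $w$, $T$, $\hat\xi=(\hat\eta,\hat\tau)=\xi/\eps^p$ and $\hat k=k/\eps^p$, the space $\Sigma_2$ is the ordinary blow-up of $\{\eps=\hat\eta=\hat k=0\}$. Its front face is defined by $\rho_2=|(\eps,\hat\eta,\hat k)|$.
\end{itemize}
In both cases $z,z'$ are smooth parameters. We write $\cS(\Sigma_i)$ for the smooth functions which are supported over a compact set of $(\eps,y,k)$ and are Schwartz in $\xi$, respectively in $(T,\hat\xi,\hat k)$.

\begin{definition}\label{op.def}
The space $\Psi^{-1}_{k,\phi,Z}(M;E)$ consists of the families
$$
Q_0+\sum\Op(q_1+q_2)+K,\qquad q_1\in\rho_1^{-p}\cS(\Sigma_1),\quad q_2\in\eps^{-p}\rho_2^{-1}\cS(\Sigma_2),
$$
with $Q_0\in\CI([0,k_0];\Psi^{-1}_\phi(M;E))$ and $K\in\cK$. The sum is over finitely many charts, and $q_1=0$ when $m=0$.
\end{definition}

If $G$ is in this space and $\varphi,\varphi'$ are smooth with compact support in the interior, then $\langle G\varphi,\varphi'\rangle$ is polyhomogeneous in $k$. The next lemma describes the kernels of the middle terms.

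\begin{lemma}\label{op.5}
Let $\nu$ be a set of variables with positive integer weights, and let $\xi\in\bbR^n$ have weight $j$. Suppose that $q(\nu,\xi)$ is Schwartz at infinity and becomes smooth on the weighted blow-up of the origin after multiplication by the $j$-th power of a defining function of the front face. Let $\rho$ define the front face of the blow-up $\Sigma$ of $\nu=0$ in $\nu$-space, and compactify $\bbR^n_U$ using $\sigma=\langle U\rangle^{-1/j}$. Then the inverse Fourier transform $\check q(\nu,U)$ is polyhomogeneous on $[\Sigma\times\overline{\bbR^n};\{\rho=\sigma=0\}]$. Its index set is $\cE=j(n-1)+\bbN_0$ at the new face, $\bbN_0\ecup\cE$ at the lift of $\rho=0$, and empty at the lift of $\sigma=0$. It is smooth at the other faces.
\end{lemma}
\begin{proof}
After subtracting a Schwartz function, $q$ has bounded support. Let $\delta_u$ be the weighted dilations. Choose $\beta$ smooth, with compact support away from the origin, such that $\int_0^\infty\beta\circ\delta_u^{-1}\,du/u=1$. Then $b(u,\cdot)=u^j\beta\cdot(q\circ\delta_u)$ is smooth down to $u=0$ with bounded support, and
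$$
\check q(\nu,U)=\int_0^\infty u^{j(n-1)}\,\check b(u,\delta_u^{-1}\nu,u^jU)\,\frac{du}u .
$$
For bounded $U$, the factor $\check b$ is a smooth compactly supported function of $(u,\rho/u)\in[0,\infty)^2$. Such an integral is polyhomogeneous in $\rho$ with index set $\bbN_0\ecup\cE$, by the simplest case of the pushforward theorem \cite{Mel92}. For large $U$ and $\rho\lesssim\sigma$, the substitution $u\mapsto\sigma u$ gives $\sigma^{j(n-1)}$ times an integral of the same kind in $\rho/\sigma$. Its integrand is rapidly decreasing in $u$ and smooth in $\sigma$. For $\sigma\lesssim\rho$, substitute $u\mapsto\rho u$. Then $u$ is bounded below on the support, and we get $\rho^{j(n-1)}$ times a smooth function of $\rho$ which is Schwartz in $\rho/\sigma$.
\end{proof}

The lemma holds with parameters. It applies to $q_1$ with $\nu=(\eps,t,k)$ and $j=p$. It applies to $\eps^pq_2$ with $\nu=(\eps,\hat k)$, $j=1$ and the Fourier transform in $\hat\eta$, the dependence on $T$ and on the dual of $\hat\tau$ being Schwartz.

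Recall from \cite[\S~3]{KR} that $M^2_{k,\phi}$ is obtained from the product of the $\phi$-double space with $[0,\infty)_k$ by blowing up, at $k=0$, the faces $\fbf$, $\lf$, $\rf$ and $\ff$ in this order. The new faces are $\fbf_0,\lf_0,\rf_0,\ff_0$. The calculus $\Psi^*_{k,\phi}$ consists of the sums of a polyhomogeneous kernel on $M^2_{k,\phi}$ and of a kernel conormal to the lifted diagonal and smooth up to the boundary.

\begin{corollary}\label{op.6}
If $\dim\ker D_v$ is locally constant, then $\Psi^{-1}_{k,\phi,Z}(M;E)\subset\Psi^*_{k,\phi}(M;E)$.
\end{corollary}
\begin{proof}
This is clear for $Q_0$. It holds for $K$ because $M^2_{k,\phi}$ is a blow-up of $M^2_{k,b}$, by \cite[Lemma~3.4]{KR}. For $\Op(q_2)$ we have $m=p=0$ and $\nu=(x,k)$. On the support of $\Theta$, $U$ defines a smooth map from the $\phi$-double space to $\overline{\bbR^{h+1}}$. The function $\sigma$ defines $\fbf$ and $x/\sigma$ defines $\ff$. So on $M^2_{k,\phi}$, up to smooth positive factors,
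$$
\sigma=\rho_{\fbf_0}\rho_{\fbf},\qquad x=\rho_{\fbf_0}\rho_{\ff_0}\rho_{\fbf}\rho_{\ff},\qquad k=\rho_{\fbf_0}\rho_{\ff_0}\rho_{\zf}.
$$
The face $\zf$ meets neither $\ff$ nor $\fbf$, so $\rho=|(x,k)|=\rho_{\fbf_0}\rho_{\ff_0}$. The faces $\ff_0$ and $\fbf$ are disjoint, so $\rho/\sigma$ is resolved. Thus we have a $b$-map to the space of Lemma~\ref{op.5}, and pull-back preserves polyhomogeneity.
\end{proof}

\section{A parametrix near the diagonal}\label{lp.0}

Fix $\omega\in\bbC\setminus\bbR$ and write $\lambda=k\omega$.

\begin{theorem}\label{lp.1}
There is $Q\in\Psi^{-1}_{k,\phi,Z}(M;E)$ such that
$$
(\eth-\lambda)Q=\Id-R,\qquad R\in\cK_0 .
$$
On the interior of $M$, it is a family of properly supported pseudodifferential operators, smooth down to $k=0$. Moreover $Q\cK\subset\cK$, and $Q|_{k=0}$ maps $\cA$ to $\cA$, lowering the least real part of the exponents by at most $1$.
\end{theorem}

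The proof takes five steps. Two of them use the following form of Borel's lemma. Let $\varrho$ be a boundary defining function, and let $\mathcal T$ be an operator which maps $\varrho^j\cS(\Sigma_i)$ to $\varrho^{j+1}\cS(\Sigma_i)$ for all $j\ge0$, in the region $\varrho\le1$, and does not enlarge supports in $\varrho$. Given $e\in\cS(\Sigma_i)$, an asymptotic sum $g\sim\sum(-\mathcal T)^je$ supported in $\varrho<1$ satisfies
\begin{equation}\label{lp.2}
g\in\cS(\Sigma_i),\qquad e-(\Id+\mathcal T)g\ \text{ vanishes to infinite order at }\varrho=0 .
\end{equation}

\subsection*{Step 0: Inverting the principal symbol}
By ellipticity \cite{MM98}, there are smooth families $Q_0(k)\in\Psi_\phi^{-1}$ and $R_0(k)\in\Psi^{-\infty}_\phi$, supported at bounded distance from the diagonal, with $(\eth-\lambda)Q_0=\Id-R_0$. Use a partition of unity on $Y$. Modulo smooth compactly supported kernels, $R_0$ is a finite sum of terms $\Op(e)$, with $e$ smooth, Schwartz in $\xi$ and compactly supported in $(x,y,k)$. Each chart is either of the type above or at positive distance from $Z$. We treat one term at a time.

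Conjugating $\eth-\lambda$ by $e^{iX\cdot\xi}$ gives the operator
\begin{equation}\label{lp.3}
L=L_0+xL_1,\qquad L_0=D_v(y)+i\cl_y(\xi)-k\omega .
\end{equation}
Here $\cl_y(\xi)$ is Clifford multiplication by $\xi\cdot dX$, and $L_1$ is the sum of $-cx\pa_x+D_1+xW$ and of a bundle map linear in $\xi$. We have
\begin{equation}\label{lp.4}
(\eth-\lambda)\Op(q)=\Op(Lq)+\Op'(xq),
\end{equation}
where $\Op'$ is \eqref{op.4} with $\Theta$ replaced by $-c_r\,s\pa_s\Theta$. This factor vanishes near $s=1$.

The operator $D_v+i\cl_y(\xi)$ is self-adjoint with square $D_v^2+|\xi|_y^2$. Since $\omega$ is not real,
\begin{equation}\label{lp.5}
\|L_0u\|\gtrsim\|D_vu\|+(|\xi|+k)\|u\| .
\end{equation}
As $L_0$ commutes with $D_v^2$, the same holds in all Sobolev norms on the fiber. Hence $L_0^{-1}(\Id-P)$ near $Z$, and $L_0^{-1}$ away from $Z$, are smooth in $(y,\xi,k)$ with polynomially bounded derivatives. In a chart away from $Z$, we can therefore solve $Lq=e$ in Taylor series at $x=0$. The resulting operator is a smooth family in $\Psi_\phi^{-\infty}$, which we add to $Q_0$, and the error is a smooth family of Schwartz kernels.

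\subsection*{Step 1: Concentrating the error near $Z$}
If $m=0$, set $q_1=0$ and $e_1=e$. Otherwise let $d=(|t|^{2p}+|\xi|^2+k^2)^{1/2p}$ and $\varrho=\eps/d$. In the region $\varrho\le1$ of $\Sigma_1$, these define the front face and the lift of $\eps=0$. By \eqref{cl.3}, $d^{-p}L_0$ is there a smooth endomorphism of the finite rank bundle $\operatorname{ran}P$. It is uniformly invertible by (C) and \eqref{lp.5}. So $d^pL_0^{-1}$ is smooth. The vector fields $x\pa_x$, $\pa_w$ and $d\,\pa_t$ lift to smooth vector fields tangent to the boundary. Consequently \eqref{lp.2} applies to
$$
LL_0^{-1}=\Id+\varrho^{p+1}\big(d^{p+1}L_1L_0^{-1}\big).
$$
We obtain $q_1=L_0^{-1}g\in\rho_1^{-p}\cS(\Sigma_1)$ such that $e_1=e-Lq_1\in\cS(\Sigma_1)$ vanishes to infinite order at $\varrho=0$. This means that $e_1$ is smooth in $(\eps,w,z,z')$ and Schwartz in $(T,\hat\xi,\hat k)$. In particular $e_1\in\cS(\Sigma_2)$.

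\subsection*{Step 2: Inverting the transversal operator}
In the variables of $\Sigma_2$,
$$
(p+1)\,x\pa_x=\eps\pa_\eps-T\pa_T-p\,\hat\xi\pa_{\hat\xi}-p\,\hat k\pa_{\hat k}.
$$
This vector field is tangent to $\eps=0$ and to the center of the blow-up, as are $\pa_w$, $\pa_T$ and $\pa_z$. In this step, $\cO$ denotes an operator built from these vector fields. Its coefficients are smooth functions of $(\eps,w,T,\hat\xi,\hat k)$, with polynomially bounded derivatives and with values in operators on the smooth sections over the fiber. By \eqref{cl.3} and \eqref{lp.3},
$$
L\,\eps^{-p}PP_0=\widehat LP_0+\eps\cO,\qquad L\,L_0^{-1}(\Id-P)=\Id-P_0+\eps\cO,
$$
where
$$
\widehat L=e^{-iT\cdot\hat\tau}\big(N+i\cl_w(\hat\eta)-\hat k\omega\big)e^{iT\cdot\hat\tau}.
$$
Multiplication by $e^{\pm iT\cdot\hat\tau}$ preserves $\cS(\Sigma_2)$. The operator in parentheses commutes with $N^2$ and satisfies the analogue of \eqref{lp.5}. On the range of $P_0-\Pi$, its inverse is therefore smooth in $(w,\hat\eta,\hat k)$, with polynomial bounds on every $B^s$. On the range of $\Pi$, its inverse is $(i\cl_w(\hat\eta)-\hat k\omega)^{-1}$, which is homogeneous of degree $-1$.

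Now let $d=|(\hat\eta,\hat k)|$ and $\varrho=\eps/d$. We have just seen that $d\,\widehat L^{-1}P_0$ preserves $\cS(\Sigma_2)$ in the region $\varrho\le1$, and it commutes with $\varrho$. Put
$$
\cJ=\eps^{-p}P\widehat L^{-1}P_0+L_0^{-1}(\Id-P),\qquad\text{so that}\qquad L\cJ=\Id+\eps\cO\widehat L^{-1}P_0+\eps\cO .
$$
Since $\eps=\varrho d$, \eqref{lp.2} applies again. We obtain $q_2=\cJ g\in\eps^{-p}\rho_2^{-1}\cS(\Sigma_2)$ such that $e_2=e_1-Lq_2$ is smooth in $(\eps,w,z,z')$ and Schwartz in $T$, $\hat\tau$ and
$$
\tilde\eta=\hat\eta/\eps=\eta/x,\qquad \kappa=\hat k/\eps=k/x .
$$

\subsection*{Step 3: The error term}
Let $Q=Q_0+\sum\Op(q_1+q_2)$. By \eqref{lp.4} we must check that $\Op(e_2)$, $\Op'(xq_2)$ and $\Op'(xq_1)$ lie in $\cK_0$. Set $\mathbf v=(1,w,T)$ and $\mathbf v'=(s,sw',s^{p/(p+1)}T')$. In \eqref{op.4} we then have
\begin{equation}\label{lp.6}
U\cdot\xi=(\mathbf v-\mathbf v')\cdot(\tilde\eta,\hat\tau),\qquad d\xi\,dX'=d\tilde\eta\,d\hat\tau\,d\mathbf v' .
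\end{equation}
This shows at once that $\Op(e_2)\in\cK_0$.

Next, $xq_2$ is $\langle\tilde\eta,\kappa\rangle^{-1}$ times a smooth function of $\rho_2=\eps\langle\tilde\eta,\kappa\rangle$ and of the direction of $(1,\tilde\eta,\kappa)$. So $\pa_\eps^j(xq_2)$ is uniformly a symbol of order $j-1$ in $(\tilde\eta,\kappa)$, Schwartz in $(T,\hat\tau)$. The first component $1-s$ of $\mathbf v-\mathbf v'$ does not vanish on the support of $\pa_s\Theta$. Repeated integration by parts in the first component of $\tilde\eta$ therefore shows that $\Op'(xq_2)\in\cK_0$.

Finally $|U|\gtrsim1/x$ on this support, and each $\xi$-derivative of $q_1$ costs at most a factor $\eps^{-p}$. So each integration by parts gains a factor $\eps$, and $\Op'(xq_1)$ is a smooth family of Schwartz kernels.

\subsection*{Step 4: Mapping properties}
On compact sets $Q$ is a smooth family of pseudodifferential operators. In a chart away from $Z$ it is a smooth family in the small calculus, acting on Schwartz sections. It remains to consider a chart near $Z$.

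Let $q$ be $q_1$, $q_2$ or the operator valued symbol of $Q_0$. Then $xq$ is a smooth function of $(\eps,w,T,\tilde\eta,\hat\tau,\kappa)$ with polynomially bounded derivatives. For $q_2$ this was seen in Step~3. For $q_1$ it holds because $(\eps,T,\hat\xi,\hat k)$ are projective coordinates on $\Sigma_1$. The degree of growth in $T$ does not depend on the number of $\hat\tau$-derivatives, because $\pa_{\hat\tau}=\eps^p\pa_\tau$ is a smooth vector field on $\Sigma_1$.

Let $v$ be a profile. For fixed $x$, the function $\Theta\,v(x/s)$ is Schwartz in $\mathbf v'$. By \eqref{lp.6}, and up to a power of $s$, we compute $x\Op(q)v$ by taking its Fourier transform, applying $xq$, and integrating against $e^{i\mathbf v\cdot(\tilde\eta,\hat\tau)}$. Integration by parts in $\hat\tau$ shows that the result is Schwartz in $T$. Hence
$$
x(Qv)(x)=\mathcal Q(\eps,\kappa)\big[s\mapsto v(x/s)\big],
$$
where $\mathcal Q(\eps,\kappa):\CI([\frac12,2];\cS)\to\cS$ is a smooth family of continuous maps, with derivatives polynomially bounded in $\kappa$. The dilations $x\mapsto x/s$ act smoothly on the blown-up spaces defining $\cA$ and $\cK$, and elements of $\cK$ decrease rapidly in $\kappa$. This completes the proof of Theorem~\ref{lp.1}. \qed

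\section{The two model problems}\label{mp.0}

Let $\Gamma_0\subset[0,\infty)$ be the additive monoid generated by $\theta$ and the numbers $|a|$, $a\in\Spec A$. It has finitely many elements in every bounded set. We call $\Gamma\subset\bbC$ \emph{admissible} if $\Gamma+\Gamma_0\subset\Gamma$ and $\Gamma$ has finitely many elements in every left half-plane. For each $\mu\in\bbC$, the operator $r\pa_r+A$ is surjective on the space of polynomials in $\log r$ with coefficients in $r^{-\mu}\CI(Z;\ker N)$. To see this, split off $\ker(A-\mu)$.

\begin{lemma}\label{mp.1}
\begin{enumerate}
\item[(1)] If $rf\in\cA$ has its exponents in an admissible set $\Gamma$, there is $u\in\cA$ with exponents in $\Gamma$ such that $\eth u-f$ is Schwartz.
\item[(2)] If $Ae=ae$, there is $u_e\in\cA$, with leading term $x^ae$ and other exponents in $a+\theta\bbN$, such that $\eth u_e$ is Schwartz.
\item[(3)] Every $u\in\cA$ such that $\eth u$ is Schwartz is an asymptotic sum of sections $u_e$.
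\item[(4)] For every $\delta\in\bbR$, the space $\ker_{x^\delta L^2}\eth$ is finite dimensional and contained in $\cA$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $g$ be the term of exponent $\mu$ in the profile of $rf$, and solve $c(r\pa_r+A)v=\Pi g$. By Lemma~\ref{cl.4}, the profile $\cI v+\cG g$ removes $g$ at the cost of terms with exponents in $\mu+\theta\bbN$. Iterating gives (1). Starting from $\cI x^ae$ gives (2).

For (3), let $v^0$ be the sum of the terms in the profile of $u$ whose exponents have the least real part $\mu_0$. For $g\in\CI_c((1,2);\cS)$, pair $\eth u$ with $\iota\cG g(r/\Lambda)$ and integrate by parts. By Lemma~\ref{cl.4},
$$
\int\big\langle v^0,(\Id-\Pi)g(r/\Lambda)\big\rangle\frac{dr}r=O(\Lambda^{-\mu_0-\delta})
$$
for some $\delta>0$. The left side is a finite combination of functions $\Lambda^{-\mu}(\log\Lambda)^l$ with $\Re\mu=\mu_0$, so it vanishes. Thus $v^0=\Pi v^0$. The same argument with $\cI$ in place of $\cG$ gives $(r\pa_r+A)v^0=0$. As $A$ is self-adjoint, $v^0=x^ae$ with $a=\mu_0$ and $Ae=ae$. Subtract $u_e$ and repeat.

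For (4), take adjoints in Theorem~\ref{lp.1} at $k=0$. If $\eth u=0$, then $u=R^*u$. The kernel of $R^*$ is Schwartz in $T,T'$, so it maps $x^\delta L^2$ to $\hat x^\delta L^2$. Now apply Proposition~\ref{op.2}, decreasing $\delta$ if necessary.
\end{proof}

We call an element of $\cA$ \emph{decaying} if its exponents have positive real part. The decaying solutions of $\eth\psi=0$ form a space of finite dimension $J$. Filtering it by the leading exponent, we choose a basis $\psi_1,\dots,\psi_J$ as follows. Either $\psi_j$ is Schwartz, and we set $a_j=\infty$, or it has leading term $x^{a_j}e_j$ with $Ae_j=a_je_j$ and $a_j>0$; and the $e_j$ are orthonormal. Exactly $\ell$ of the $a_j$ are equal to $\frac12$. As $\Lambda\to\infty$,
\begin{equation}\label{mp.2}
n_j(\Lambda):=\|\psi_j\|_{L^2(r<\Lambda)}\asymp
\begin{cases}1,&a_j>\frac12,\\(\log\Lambda)^{1/2},&a_j=\frac12,\\ \Lambda^{1/2-a_j},&a_j<\frac12.\end{cases}
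\end{equation}
If $a_j\le\frac12$, then $\psi_j/n_j(\Lambda)$, restricted to $r<\Lambda$, tends weakly to zero and differs from its leading term by $o(1)$ in $L^2$. So the Gram matrix of the $\psi_j/n_j(\Lambda)$ converges to the direct sum of an identity matrix and of the Gram matrix of a basis of $\ker_{L^2}\eth$. Hence, for large $\Lambda$ and all $b\in\bbC^J$,
\begin{equation}\label{mp.3}
\Big\|\sum b_j\psi_j\Big\|_{L^2(r<\Lambda)}\gtrsim\sum|b_j|\,n_j(\Lambda).
\end{equation}

Choose smooth $\varphi_j$, compactly supported in the interior, with $\langle\psi_i,\varphi_j\rangle=\delta_{ij}$. Let $\Phi b=\sum b_j\varphi_j$, and consider the self-adjoint operator
$$
\eth'=\eth+\Phi\Phi^* .
$$
It has no decaying null solution. Indeed, if $u$ is one, pairing with the $\psi_j$ and using \eqref{green} gives $\Phi^*u=0$. Then $\eth u=0$, so $u$ is a combination of the $\psi_j$, and $u=0$. Split $\ker A=E_+\oplus E_-$, where $ic=\pm1$ on $E_\pm$.

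\begin{proposition}\label{mp.4}
Suppose that $rf\in\cA$ has its exponents in an admissible set $\Gamma\subset\{\Re\mu>0\}$. Then $\eth'u=f$ has a solution $u\in\cA$ whose profile is the sum of some $e\in E_+$ and of terms with exponents in $\Gamma\cup(\Gamma_0\setminus\{0\})$. The same holds with $E_-$.
\end{proposition}
\begin{proof}
At $k=0$ we have $\eth'Q=\Id-R'$ with $R'=R-\Phi\Phi^*Q\in\Psi_b^{-\infty}(\widehat M)$. Choose $\delta>0$, smaller than the real parts of all elements of $\Gamma\cup(\Gamma_0\setminus\{0\})$, such that Proposition~\ref{op.2} applies to $\Id-R'$ on $\hat x^{1/2+\delta}L^2$. Let $\cA_\delta=\cA\cap\hat x^{1/2+\delta}L^2$. These are the sections whose exponents have real part larger than $1+\delta$, so $f\in\cA_\delta$. Let $\cD$ be the space of those $u\in\cA$ with $\eth'u\in\cA_\delta$ whose profile is an element of $E_+$ plus a decaying term.

By Theorem~\ref{lp.1}, $\eth'\cD$ contains $(\Id-R')\cA_\delta$. By Proposition~\ref{op.2}, the latter space is the annihilator in $\cA_\delta$ of a finite dimensional space of elements of $\cA$, whose exponents have real part larger than $-\delta$. So $\eth'\cD$ is the annihilator of a subspace of it. Let $u'$ be in this subspace. Testing against compactly supported sections gives $\eth'u'=0$. By Lemma~\ref{mp.1}(3), the profile of $u'$ is some $e'\in\ker A$ plus a decaying term. Testing against $\eth'u_e$ and using \eqref{green} gives $\langle ce,e'\rangle=0$ for all $e\in E_+$, so $e'\in E_-$. Applying \eqref{green} to $u'$ and itself gives $\langle ce',e'\rangle=0$, so $e'=0$. Thus $u'$ is decaying, and $u'=0$.

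This proves that $\eth'\cD=\cA_\delta$. The claim on the exponents follows from Lemma~\ref{mp.1}(1) and (3).
\end{proof}

The second model is the operator $D_C=c(\pa_\kappa+A/\kappa)$ on the cone over $Z$. It need not be essentially self-adjoint, but we only need to solve an equation.

\begin{proposition}\label{mp.5}
Let $\Gamma$ be admissible with $0\in\Gamma$. Let $g$ be a smooth section of $\ker N$ over $(0,\infty)_\kappa\times Z$, Schwartz at infinity and polyhomogeneous at $\kappa=0$ with exponents in $\Gamma$. Then $\kappa(D_C-\omega)v=g$ has a solution with the same properties.
\end{proposition}
\begin{proof}
Solving term by term at $\kappa=0$, we may assume that $g$ vanishes there to infinite order. Let $\cD$ be spanned by the compactly supported smooth sections and by the sections $\chi(\kappa)\kappa^ace$ with $Ae=ae$ and $a>0$. The latter are annihilated by $D_C$ near $0$ and vanish at $0$. So $D_C$ is symmetric on $\cD\subset L^2(d\kappa)$, and $\|(D_C-\bar\omega)\varphi\|\ge|\Im\omega|\,\|\varphi\|$ there. By Riesz's theorem there is $v\in L^2$ with
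$$
\langle v,(D_C-\bar\omega)\varphi\rangle=\langle g/\kappa,\varphi\rangle\qquad\text{for all }\varphi\in\cD .
$$
Thus $v$ is a smooth solution. For $\beta\in\CI_c((1,\infty))$ we have $|\Im\omega|\,\|\beta v\|\le\|\beta g/\kappa\|+\|\beta'v\|$. Taking truncations of $\kappa^j$ for $\beta$, and using induction on $j$ and elliptic estimates, we see that $v$ is Schwartz at infinity.

At $\kappa=0$, the operator $\kappa(D_C-\omega)$ is an elliptic $b$-differential operator. So $v$ is polyhomogeneous there, with exponents in $-a+\bbN_0$ for $a\in\Spec A$, starting with a term $\kappa^{-a_0}e$ where $Ae=a_0e$, and involving only $a\le a_0$; see \cite[Chapter~5]{APS}. If $a_0>0$, then Green's formula with $\varphi=\chi\kappa^{a_0}ce$ gives $e=0$. Hence the exponents of $v$ lie in $\Gamma_0\subset\Gamma$.
\end{proof}

\section{Low energy limit of the resolvent}\label{le.0}

We now prove Theorem~\ref{main}. Write $G=(\eth-\lambda)^{-1}$ and $G'=(\eth'-\lambda)^{-1}$. We first describe $G'$, and then pass to $G$.

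\subsection*{Step 0: Negligible errors}
By self-adjointness,
\begin{equation}\label{le.1}
\|G\|,\ \|G'\|\le(k|\Im\omega|)^{-1}.
\end{equation}
Commuting $\eth'$ with $r^j\chi(r/\Lambda)$ and letting $\Lambda\to\infty$ gives, by induction, $\|r^jG'f\|\le C_jk^{-j-1}\|r^jf\|$. Elliptic estimates and $\pa_kG'=\omega(G')^2$ give similar polynomial bounds for all derivatives. Hence $G'$ maps negligible families of sections, or of kernels, to negligible families.

\subsection*{Step 1: Polyhomogeneous families of sections}
For admissible $\Gamma$, let $\cF(\Gamma)$ be the space of elements of $\cF$ whose exponents at both $\zf$ and $\tf$ lie in $\Gamma$. Every element of $\cF$ lies in such a space.

\begin{proposition}\label{le.2}
If $rf\in\cF(\Gamma)$, then $G'f\in\cF(\Gamma)$.
\end{proposition}
\begin{proof}
Suppose that $\Im\omega>0$. In the other case, replace $E_+$ by $E_-$ and $e^{i\lambda r}$ by $e^{-i\lambda r}$ below. Let $\Gamma'$ be the admissible set obtained by removing from $\Gamma$ its elements of least real part. We claim that there is $u\in\cF(\Gamma)$ with $r(f-(\eth'-\lambda)u)\in\cF(\Gamma')$.

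First consider a term $k^\mu(\log k)^lg(\kappa)$ in the expansion of $rf$ at $\tf$, with $\mu\in\Gamma\setminus\Gamma'$. The exponents of $g$ at $\kappa=0$ lie in $\Gamma-\mu$, which contains $0$. Solve $\kappa(D_C-\omega)v=\Pi g$ by Proposition~\ref{mp.5}. The family
$$
k^\mu(\log k)^l\,\iota\big(\cI v(kr)+\cG g(kr)\big)
$$
lies in $\cF(\Gamma)$. By Lemma~\ref{cl.4}, so does its image under $r(\eth'-\lambda)$. At $\tf$ this image consists of the given term and of terms with exponents in $\mu+\theta\bbN$. After finitely many such corrections, the exponents of $rf$ at $\tf$ lie in $\Gamma'$.

Now consider a term $k^\mu(\log k)^lf_0$ in the expansion of $f$ at $\zf$, with $\mu\in\Gamma\setminus\Gamma'$. The exponents of $rf_0$ lie in $\Gamma'-\mu$. This set is contained in $\{\Re>0\}$ and contains $\Gamma_0\setminus\{0\}$. Solve $\eth'u_0=f_0$ by Proposition~\ref{mp.4}. Then $k^\mu(\log k)^le^{i\lambda r}u_0\in\cF(\Gamma)$, and
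$$
r(\eth'-\lambda)(e^{i\lambda r}u_0)=e^{i\omega\kappa}\big(rf_0+\omega\kappa(ic_r-1)u_0\big)+r[\Phi\Phi^*,e^{i\lambda r}]u_0 .
$$
The last term is compactly supported, smooth in $k$ and $O(k)$. Since $ic=1$ on $E_+$, the exponents of $(ic_r-1)u_0$ lie in $\Gamma'-\mu$. So this correction removes the given term at $\zf$, and all the other exponents it creates, at either face, lie in $\Gamma'$. This proves the claim.

Iterating, the least real part of the exponents tends to infinity. An asymptotic sum of the corrections is an element $u\in\cF(\Gamma)$ with $f-(\eth'-\lambda)u$ negligible. By Step~0, $G'f-u$ is negligible.
\end{proof}

\subsection*{Step 2: The kernel of $G'$}
\begin{proposition}\label{le.3}
We have $G'-Q\in\cK$. In particular $G'\in\Psi^{-1}_{k,\phi,Z}(M;E)$.
\end{proposition}
\begin{proof}
The kernel of $\Phi\Phi^*Q$ is smooth and compactly supported. So $(\eth'-\lambda)Q=\Id-R'$ with $R'\in\cK_0$. Apply Lemma~\ref{op.3} to $R'$, and then apply $G'$ to the resulting identity. Modulo a negligible kernel, we get
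$$
G'=Q+QS+\sum(G'f_j)\otimes g_j^* .
$$
Here $QS\in\cK$ by Theorem~\ref{lp.1}, and $G'f_j\in\cF$ by Proposition~\ref{le.2}.
\end{proof}

\subsection*{Step 3: Reduction to a matrix}
Let $u_j=G'\varphi_j$ and $u_j^-=(G')^*\varphi_j$. They lie in $\cF(\Gamma_0)$ by Proposition~\ref{le.2}. So the matrix $\sM=\Id-\Phi^*G'\Phi$ is polyhomogeneous in $k$, with real exponents. If it is invertible, the resolvent identity gives
\begin{equation}\label{le.4}
G=G'+\sum_{i,j}(\sM^{-1})_{ij}\,u_i\otimes(u_j^-)^*,\qquad \Phi^*G\Phi=\sM^{-1}-\Id .
\end{equation}
Write $n_j=n_j(1/k)$ and $\widetilde\sM_{ij}=\sM_{ij}/(kn_in_j)$.

\begin{proposition}\label{le.5}
Uniformly for small $k$, the matrix $\widetilde\sM$ is bounded and $|\Im\langle\widetilde\sM b,b\rangle|\gtrsim|b|^2$. Moreover $u_j$ and $u_j^-$ converge locally to $\psi_j$.
\end{proposition}
\begin{proof}
For small $k$ we have $(\eth'-\lambda)(\chi(\kappa)\psi_j)=\varphi_j-f_j$, where
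$$
f_j=k\big(\omega\chi(\kappa)-\chi'(\kappa)c_r\big)\psi_j,\qquad \|f_j\|\lesssim kn_j .
$$
Hence $u_j=\chi(\kappa)\psi_j+G'f_j$, and both terms have norm $O(n_j)$ by \eqref{le.1}. Since $\delta_{ij}=\langle\varphi_j,\chi\psi_i\rangle=\langle u_j,(\eth'-\bar\lambda)\chi\psi_i\rangle$, we get
$$
\sM_{ij}=\big\langle u_j,(\eth'-\bar\lambda)\chi\psi_i-\varphi_i\big\rangle=O(kn_in_j).
$$

Next, $\Im\langle\sM b,b\rangle=-k\Im\omega\,\|\sum b_ju_j\|^2$. So the lower bound amounts to
\begin{equation}\label{le.6}
\Big\|\sum b_ju_j\Big\|\gtrsim\sum|b_j|\,n_j .
\end{equation}
The exponents of $rf_j$ are real and at least $a=\min(a_j,1)>0$. By Proposition~\ref{le.2}, the same holds for $G'f_j$. This gives the local convergence of $u_j$, and likewise of $u_j^-$. It also gives
$$
G'f_j=k^{a}\sum_l(\log k)^l\,\iota v_l(kr)+o(k^{a-1/2})\quad\text{in }L^2,
$$
where the sum is finite, and the $v_l$ are rapidly decreasing at infinity and grow at most like powers of $|\log\kappa|$ at $0$.

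If $a_j>\frac12$, it follows that $\|G'f_j\|\to0$. If $a_j\le\frac12$, the bound $\|G'f_j\|\lesssim n_j\lesssim k^{a_j-1/2}|\log k|^{1/2}$ forces $v_l=0$ for $l\ge1$. By \eqref{mp.2}, for $0<\beta<1$, the quantity
$$
\limsup_{k\to0}\ \frac{\|G'f_j\|_{L^2(r<\beta/k)}}{n_j(\beta/k)}
$$
is therefore zero if $a_j\ge\frac12$, and at most $C\beta^{a_j/2}$ if $a_j<\frac12$. Fix $\beta$ so small that $\chi=1$ on $[0,\beta]$ and that these numbers are less than half the constant in \eqref{mp.3}. Restricting to $r<\beta/k$, we get $\|\sum b_ju_j\|\gtrsim\sum|b_j|n_j(\beta/k)$ for small $k$. This implies \eqref{le.6}.
\end{proof}

\subsection*{Step 4: Proof of Theorem~\ref{main}}
The two bounds on $\widetilde\sM$ are inherited by diagonal blocks and by inverses. They are thus inherited by Schur complements, which are inverses of diagonal blocks of the inverse. Write $\sM$ in $2\times2$ block form, the second block corresponding to the $\ell$ indices with $a_j=\frac12$.

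By \eqref{mp.2}, $|\det\sM_{11}|$ is comparable to a power of $k$. This determinant is polyhomogeneous with real exponents, so its leading term is a non-zero multiple of that power, without logarithm. By the geometric series its inverse is polyhomogeneous, and so is $\sM_{11}^{-1}$. Define $\sL$ by
$$
k\sL=\sM_{22}-\sM_{21}\sM_{11}^{-1}\sM_{12}.
$$
This matrix is polyhomogeneous with real exponents, and $\sL/\log k$ is bounded with bounded inverse. Hence $\sL/\log k$ has an invertible limit. Now
$$
\sM^{-1}=\begin{pmatrix}\sM_{11}^{-1}&0\\0&0\end{pmatrix}
+\begin{pmatrix}-\sM_{11}^{-1}\sM_{12}\\ \Id\end{pmatrix}(k\sL)^{-1}
\begin{pmatrix}-\sM_{21}\sM_{11}^{-1}&\Id\end{pmatrix}.
$$
Inserting this in \eqref{le.4} and using Proposition~\ref{le.3} gives \eqref{int.2}, with $G_0-Q\in\cK$ and
$$
\psi_i^+=u_i-\sum_{a_j\ne1/2}(\sM_{11}^{-1}\sM_{12})_{ji}\,u_j\in\cF\qquad(a_i=\tfrac12).
$$
The coefficient of $u_j$ is polyhomogeneous with real exponents and is $O(|\log k|^{1/2}/n_j)$. So it converges, and its limit is zero unless $\psi_j\in L^2$. Thus $\psi_i^+$ converges locally to a borderline resonance. The same argument applies to $\psi_i^-$.

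If $\ell=0$, then $G=G_0$. If $\ell>0$, then by \eqref{le.4} the second diagonal block of $\Phi^*G\Phi$ has norm comparable to $(k|\log k|)^{-1}$. A polyhomogeneous function which is $o(k^{-1})$ is $O(k^{-1+\delta})$ for some $\delta>0$. So
\begin{equation}\label{le.7}
\ell>0\quad\Longrightarrow\quad\Phi^*G\Phi\ \text{ is not polyhomogeneous in }k,
\end{equation}
and $G\notin\Psi^{-1}_{k,\phi,Z}(M;E)$. \qed

\begin{remark}
Proposition~\ref{le.5} also gives the strength of each singularity. As $k\searrow0$, $|\langle G\varphi_j,\varphi_j\rangle|$ is comparable to $k^{-1}$ if $a_j>\frac12$, to $(k|\log k|)^{-1}$ if $a_j=\frac12$, and to $k^{-2a_j}$ if $0<a_j<\frac12$.
\end{remark}

\section{When the resolvent lies in the $k,\phi$-calculus}\label{ns.0}

For $k>0$, the normal operator of $\eth-k\omega$ is invertible by \eqref{lp.5}, whatever $D_v$ is. By \cite{MM98}, the resolvent is then a smooth family in the small $\phi$-calculus. Its kernel restricts on $\ff$ to the inverse Fourier transform $K_{\ff}(y,U,k)$ of $L_0^{-1}$.

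\begin{proposition}\label{ns.1}
If $(\eth-k\omega)^{-1}\in\Psi^*_{k,\phi}(M;E)$, then $\dim\ker D_v$ is locally constant.
\end{proposition}
\begin{proof}
We may assume that $h\ge1$. Near the interior of $\ff\cap\fbf_0$, coordinates on $\ff$ are $k,y,z,z'$ and $\widetilde U=kU\ne0$. By hypothesis, $K_{\ff}(y,\widetilde U/k,k)$ thus has an expansion in $k$ whose coefficients are smooth in $(y,\widetilde U,z,z')$.

Fix $y$ and let $\Pi_y$ be the projection onto $\ker D_v(y)$. The family $L_0^{-1}(\Id-\Pi_y)$ is a symbol in $\xi$, uniformly down to $k=0$. Its contribution at $U=\widetilde U/k$ is therefore $O(k^\infty)$. By homogeneity, the contribution of $L_0^{-1}\Pi_y$ is $k^h$ times the inverse Fourier transform, evaluated at $\widetilde U$, of
$$
\frac{i\cl_y(\xi)+\omega}{|\xi|_y^2-\omega^2}\,\Pi_y .
$$
By uniqueness of expansions, this transform is the coefficient of $k^h$. So its trace over the fiber is continuous in $y$. The trace of $\cl_y(\xi)\Pi_y$ vanishes, because $\cl_y(\xi)$ anticommutes with Clifford multiplication by an orthogonal covector. Hence $\mathsf g_y(\widetilde U)\dim\ker D_v(y)$ is continuous in $y$, where $\mathsf g_y$ is the inverse Fourier transform of $(|\xi|_y^2-\omega^2)^{-1}$. This Green function is continuous in $y$ and does not vanish for small $\widetilde U\ne0$.
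\end{proof}

\begin{proof}[Proof of Theorem~\ref{iff}]
If (iii) holds, then $D_v$ is clean, and (i) follows for every $\omega$ from Theorem~\ref{main} and Corollary~\ref{op.6}. If (i) holds for some $\omega$, then $\dim\ker D_v$ is locally constant by Proposition~\ref{ns.1}, and $\ell=0$ by \eqref{le.7}.

Write $G^\pm=(\eth\mp ik)^{-1}=(\eth\pm ik)(\eth^2+k^2)^{-1}$. Differential $\phi$-operators act on $\Psi^*_{k,\phi}$, so (ii) implies (i) for $\omega=i$. Conversely, assume (iii), and let $Q_0^\pm$ be the symbolic parametrices of $\eth\mp ik$. Then $Q_0^+-Q_0^--2ikQ_0^+Q_0^-$ is a smooth family in $\Psi_\phi^{-\infty}$. So $(\eth^2+k^2)^{-1}=(G^+-G^-)/(2ik)$ is the sum of $Q_0^+Q_0^-$ and of a polyhomogeneous kernel. This is (ii).

The last assertion follows from \eqref{int.3} and from the identity $G^+=G_\gamma+\frac12(i-\gamma)(\gamma G_\gamma+G_\gamma\gamma)$, where $G_\gamma=(\eth+k\gamma)^{-1}$.
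\end{proof}

\begin{remark}
Under \emph{(iii)} one can also bound the index sets. The operator $G-Q=GR\in\cK$ has norm $O(k^{-1})$ on $L^2$. Testing it on normalized sections supported where $r\asymp1$ or $r\asymp1/k$ shows that its order is at least $-1$ at the four faces of $M^2_{k,b}$ over $k=0$. Combine this with Lemma~\ref{op.5}. In the normalization of \cite[Theorem~7.4]{KR}, the index set of the resolvent is empty at $\lf$, $\rf$ and $\fbf$, and is $\bbN_0$ at $\ff$. Its real parts are at least $-1$ at $\zf$ and $\lf_0$, at least $0$ at $\ff_0$, and at least $h$ at $\fbf_0$ and $\rf_0$.
\end{remark}

\section{Two vertical families which are not clean}\label{ex.0}

\begin{proof}[Proof of Theorem~\ref{counter}]
Let $M=\overline{\bbR^n_X}\times\bbT^n_z$ with the flat metric, where $\bbT=\bbR/2\pi\bbZ$ and $r=|X|$ near infinity. Let $E$ be the trivial bundle with fiber $\Lambda^*\bbC^n$. Let $c_j$ and $\hat c_j$ be the difference and the sum of exterior and interior multiplication by the $j$-th basis vector. Then $\cl(dX_j)=c_j$ and $\cl(dz_j)=-i\hat c_j$ make $E$ the spinor bundle. For a smooth real function $f$ on $\bbR^n$, twist by the connection $d+i\sum\pa_jf\,dz_j$. The Dirac operator is
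$$
\eth=\sum_jc_j\pa_{X_j}+\sum_j\hat c_j(-i\pa_{z_j}+\pa_jf),
$$
and it anticommutes with the parity $\gamma$ of the exterior algebra. For $r\ge1$ and a small $\delta>0$, we take
\begin{enumerate}
\item[(A)] $n=3$ and $f=\delta X_1^2X_2^2/r^3+\frac14\log r$, or
\item[(B)] $n=2$ and $f=\delta r\exp(-1/\sin^2y)$, where $y$ is the polar angle.
\end{enumerate}
The functions $\pa_jf$ are smooth on $M$. The eigenvalues of $D_v$ are $\pm|\nu+df|$ with $\nu\in\bbZ^n$, where $df$ is evaluated at infinity. So $Z$ is the pair of great circles $X_1X_2=0$ in case (A), and the pair of points $\sin y=0$ in case (B).

On $0$-forms independent of $z$, the operator $\eth^2$ is the Witten Laplacian of $f$. For such a form $\varphi$, up to the volume of the torus,
\begin{equation}\label{ex.1}
F(k):=\langle(\eth^2+k^2)^{-1}\varphi,\varphi\rangle=\sup_v\frac{\big|\int v\varphi\,e^{-f}dX\big|^2}{\cE_k(v)},\qquad
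\cE_k(v)=\int\big(|\nabla v|^2+k^2|v|^2\big)e^{-2f}dX,
\end{equation}
where $v$ runs over compactly supported Lipschitz functions. Put $b=1$ in case (A) and $b=-\frac12$ in case (B), and let
$$
I(\Lambda)=\int_3^\Lambda\frac{ds}{s(\log s)^b}.
$$
This is comparable to $\log\log\Lambda$ and to $(\log\Lambda)^{3/2}$ respectively. We show that $F(k)\asymp I(1/k)$.

For the upper bound, consider the disjoint curves parametrized by $s\ge3$ and given by
\begin{align*}
\text{(A)}\quad&X=(s^{\sigma_1},\ \sigma_2s^{3/2-\sigma_1},\ s),&&\sigma\in[\tfrac23,\tfrac34]\times[0,1],\\
\text{(B)}\quad&r=s,\quad y=\sigma(\log s)^{-1/2},&&\sigma\in[0,1].
\end{align*}
They have bounded speed. In case (A), $f=\frac14\log s+O(1)$ along them and the Jacobian is $s^{3/2}\log s$. In case (B), $f$ is bounded along them and the Jacobian is $s(\log s)^{-1/2}$. In both cases $e^{-2f}dX\asymp s(\log s)^b\,ds\,d\sigma$. Let $\varphi\ge0$ be non-zero and supported in the region swept out for $3\le s\le4$. For $3\le s_0\le4$ and small $k$, the Cauchy--Schwarz inequality along a curve gives
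$$
|v(s_0,\sigma)|^2\le I(1/k)\int_3^{1/k}\big|\pa_s\big(\chi(ks)v\big)\big|^2s(\log s)^b\,ds .
$$
Integrating in $s_0$ and $\sigma$, we get $F(k)\lesssim I(1/k)$ from \eqref{ex.1}.

For the lower bound, note that the integral of $e^{-2f}$ over the sphere of radius $r$ is $O(r(\log r)^b)$. In case (A) this holds because the set $\{|X_1X_2|\le\beta\}$ has area $O(\beta|\log\beta|)$ in the unit sphere. In case (B) it holds because $f\ge\delta r^{1/2}$ where $\sin^2y\ge2/\log r$. Let $\Lambda=k^{-1/2}$. Take $v=1$ for $r\le3$ and $v=\max(0,1-I(r)/I(\Lambda))$ for $r\ge3$. Then
$$
\cE_k(v)\lesssim\frac1{I(\Lambda)}+k^2\Lambda^2\log\Lambda\lesssim\frac1{I(1/k)},
$$
and $v\ge\frac12$ on the support of $\varphi$ for small $k$. So $F(k)\gtrsim I(1/k)$.

Finally, let $F_1$ be a polyhomogeneous function with a non-trivial expansion. There is a unique $(\mu,l)\in\bbR\times\bbN_0$ such that $\limsup_{k\to0}|F_1|k^{-\mu}|\log k|^{-l}$ is finite and positive. The product of $F_1$ with a function comparable to $\log\log(1/k)$ or to $|\log k|^{3/2}$ does not have this property, and it is not $O(k^\infty)$. So $F_1F$ is not polyhomogeneous.
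\end{proof}

\end{document}
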